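\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newtheorem{exa}[pro]{Example}

\newcommand{\cx}{\mathbb C}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\integ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sL}{\mathsf L}
\newcommand{\rT}{\mathrm T}
\newcommand{\rW}{\mathrm W}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\aut}{Aut}
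\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title{Distinguished models of intermediate Jacobians of singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that, for a smooth projective variety over a field $K\subseteq\cx$, the image of the Abel--Jacobi map on algebraically trivial cycles descends to $K$. We remove the smoothness hypothesis. For every projective scheme over $K$, reduced or not, and in every codimension, this image is a commutative algebraic group with a unique model over $K$ making the Abel--Jacobi map equivariant. Its unipotent radical is given by a formula in coherent cohomology in which no cycles appear. For the Chow groups of an arbitrary variety, proper or not, we obtain a $1$-motive over $K$. It follows that Walker's morphic Abel--Jacobi map descends as well.
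\end{abstract}

\maketitle

Let $X$ be a projective scheme over a field $K\subseteq\cx$, and let $p$ be a positive integer. Write $\chow^p(X_\cx)$ for Fulton's Chow cohomology group \cite{Fulton}, which consists of the cycle classes pulled back from smooth varieties, and $\A^p(X_\cx)$ for its algebraically trivial part. Let $\Omega^{<p}$ be the complex of K\"ahler differentials of degree less than $p$. The cycle class in Deligne cohomology gives an \emph{Abel--Jacobi map}
$$
AJ:\A^p(X_\cx)\longrightarrow J^{2p-1}(X_\cx):=\mathbb H^{2p-1}(X_\cx,\Omega^{<p})\big/H^{2p-1}(X_\cx,\integ(p)),
$$
whose image we denote by $J^{2p-1}_a(X_\cx)$. The definitions are recalled in \S\ref{S:diff}.

If $X$ is smooth, these are the usual Chow group and Griffiths' intermediate Jacobian, and $J_a^{2p-1}(X_\cx)$ is an abelian variety. In that case Achter, Casalaina-Martin and Vial \cite[Thm.~A]{ACMV} proved that it has a \emph{distinguished model} over $K$, characterized by the $\aut(\cx/K)$-equivariance of $AJ$. They also showed that a correspondence identifies the first $\ell$-adic cohomology of this model, up to a twist, with the deepest step of the coniveau filtration, and that this step is a direct summand. For general $X$, the target of $AJ$ is a non-compact complex Lie group, and it is not clear at the outset that the image is algebraic. We prove that the descent theorem holds with no assumption on the singularities.

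\begin{teoalpha}\label{T:A}
Let $X$ be any projective scheme over a field $K\subseteq\cx$, and let $p\ge1$.
\begin{enumerate}
\item[(a)] The group $J_a^{2p-1}(X_\cx)$ is a closed Lie subgroup of $J^{2p-1}(X_\cx)$. It is the group of complex points of a connected commutative algebraic group $J$ over $K$ for which
$$AJ:\A^p(X_\cx)\longrightarrow J(\cx)$$
is regular and $\aut(\cx/K)$-equivariant. These properties determine $J$, and $J$ is contravariant in $X$.
\item[(b)] There are a smooth affine curve $C/K$ and a class $\xi\in\chow^p(C\times_KX)$ such that, for every prime $\ell$, the $\gal(K)$-representation $V_\ell J$ is the image of
$$\xi_*:H_1(C_{\bar K},\rat_\ell)\longrightarrow H^{2p-1}(X_{\bar K},\rat_\ell(p)).$$
This image contains the image defined by any other such pair. Its inclusion splits, as a map of $\gal(K)$-representations, on each graded piece of the weight filtration.
\item[(c)] The Lie algebra of $J$ is a $K$-subspace of $\mathbb H^{2p-1}(X,\Omega^{<p}_{X/K})$. The Lie algebra of the unipotent radical of $J$ is the image of
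\begin{equation}\label{E:E}
E:=\ker\Big(H^p(X,L\Omega^{p-1}_{X/\rat})\longrightarrow H^p_\cdh(X,\Omega^{p-1}_{-/\rat})\Big),
\end{equation}
where $L\Omega^i$ is the $i$-th derived exterior power of the cotangent complex.
\end{enumerate}
\end{teoalpha}

For smooth $X$ there is only one weight, $E=0$, and $J$ is the model of \cite{ACMV}. For $p=1$ one has $J=\pic^0_{X/K}$, so abelian, toric and additive factors all occur. Theorem \ref{T:A} compares with earlier work as follows.

1.~The theorem of \cite{ACMV}, preceded by the case $p=2$ in \cite{ACMVdcg}, has been extended to smooth families \cite{ACMVnormal,ACMVfunctor} and to Walker's isogenous cover of $J_a^{2p-1}$ \cite{ACMVwalker}. For singular $X$, the cases known to us are divisors and zero-cycles. The latter is the generalized Albanese variety of Esnault, Srinivas and Viehweg \cite{ESV}; see also \cite{Russell}. We take from \cite{ESV} both the target $J^{2p-1}$ and the idea of comparing it with generalized Jacobians of curves. Related constructions without additive factors are the $1$-motives of \cite{BVS,BRS,BVK} and the semi-abelian regular homomorphisms of \cite{Kohrita}.

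2.~As in \cite{ACMV}, we dominate $J_a^{2p-1}$ by the Jacobian of a curve over $K$ and descend the kernel. The argument there rests on the density of torsion points, which fails here: if $X$ is the trivial first-order thickening of a smooth quintic threefold over a number field, then $J^3_a$ contains $\mathbb G_a^{101}$ (Example \ref{Ex:dual}). We allow a modulus on the curve, prove that the kernel is an algebraic subgroup, and descend it using its Lie algebra together with its torsion. This yields equivariance on all cycles in one step.

3.~Part (c) has no counterpart in the smooth case. A description of the abelian variety $J_a^{2p-1}$ without reference to cycles is the subject of the generalized Hodge conjecture. For the unipotent radical, (c) gives such a description unconditionally. The proof uses the work of Corti\~nas, Haesemeyer, Schlichting, Walker and Weibel \cite{CHSW,CHW,CHWW}. The role of differentials over $\rat$ in infinitesimal questions about cycles goes back to Bloch \cite{Bloch}.

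\medskip

After computing the differential of $AJ$ in \S\ref{S:diff}, we prove Theorem \ref{T:A} in three parts: algebraicity in \S\ref{S:alg}, descent in \S\ref{S:desc}, and the formula for the unipotent radical in \S\ref{S:unip}.

\medskip

Properness is essential for the additive part: the Picard group of the product of $\mathbb A^1$ with a cuspidal cubic contains $\cx[t]$. It can be dropped for the covariant Chow groups. For any complex variety $X$, let $\A_r(X)\subseteq\chow_r(X)$ be the group of algebraically trivial $r$-cycle classes, and put
$$\sH(X):=H^{\mathrm{BM}}_{2r+1}(X,\integ(-r)).$$
Jannsen \cite[\S9]{Jannsen} defines an Abel--Jacobi map with values in the Jacobian $\jac(\sH(X))$ of this mixed Hodge structure. Let $\sN(X)\subseteq\sH(X)/\text{torsion}$ be the sum of the images of the groups $\sH(W)$, for $W\subseteq X$ closed of dimension at most $r+1$.

\begin{teoalpha}\label{T:B}
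Let $X$ be any variety over a field $K\subseteq\cx$, and let $r\ge0$. Then $\sN(X_\cx)$ is the Hodge realization of a $1$-motive $[L\xrightarrow{u}A]$, with $A$ an abelian variety. This $1$-motive has a unique model over $K$ inducing the natural Galois action on $\sN(X_\cx)\otimes\widehat\integ$. The Abel--Jacobi map lifts canonically to a surjective, $\aut(\cx/K)$-equivariant homomorphism
$$\psi:\A_r(X_\cx)\longrightarrow\jac(\sN(X_\cx))=A(\cx)/u(L).$$
\end{teoalpha}

For $X$ smooth and projective, $\psi$ is the Walker Abel--Jacobi map, and Theorem \ref{T:B} is the main result of \cite{ACMVwalker}. That map is a quotient of Walker's \emph{morphic} Abel--Jacobi map, which takes values in the Jacobian of Lawson homology and detects cycles that Griffiths' map kills \cite{Walker}. Applying Theorem \ref{T:B} to Chow varieties gives a refinement of \cite{ACMV,ACMVwalker} even for smooth $X$.

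\begin{coralpha}\label{C:C}
Let $X$ be a projective variety over a field $K\subseteq\cx$. Modulo torsion, the Lawson homology group $L_rH_{2r+1}(X_\cx)$ is the Hodge realization of an inductive system of $1$-motives over $K$, for which the morphic Abel--Jacobi map on $\A_r(X_\cx)$ is $\aut(\cx/K)$-equivariant.
\end{coralpha}

Two questions are left open. We do not treat positive characteristic. We also do not prove that the further quotient of $A(\cx)/u(L)$ which embeds in $\jac(\sH(X_\cx))$ inherits the action of $\aut(\cx/K)$. We show in \S\ref{S:limit} that this would imply the Galois invariance of Abel--Jacobi triviality for all homologically trivial cycles over $\bar K$ on smooth projective varieties.

\medskip

\noindent\textbf{Conventions.} Schemes are separated and of finite type over a field, and varieties are reduced schemes. Neither varieties nor curves need be connected. For $\sigma\in\aut(\cx/K)$, a superscript $\sigma$ denotes the conjugate of a complex object. We also write $\sigma$ for the induced bijections on points, differential forms and \'etale cohomology. We use freely that a closed subvariety of a $K$-variety, or a morphism of $K$-varieties, given over $\cx$ and invariant under $\aut(\cx/K)$, is defined over $K$.

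For a finitely generated abelian group $H$, put $H_\fr=H/\text{torsion}$ and $\widehat H=H\otimes\widehat\integ$. Completed Betti (co)homology is identified with \'etale (co)homology. For a mixed Hodge structure $H$, put
$$\jac(H):=\operatorname{Ext}^1_{\mathrm{MHS}}(\integ,H)=\rW_0H_\cx/(F^0\rW_0H_\cx+\rW_0H_\fr).$$
Comparisons between cycle classes hold up to signs that depend only on degrees. These signs play no role and are suppressed.

\section{The differential of the Abel--Jacobi map}\label{S:diff}

In \S\S\ref{S:diff}--\ref{S:unip}, $X$ is a projective scheme over $K$.

\subsection{Cycles and the Abel--Jacobi map}
For a quasi-projective scheme $Z$, one sets $\chow^p(Z)=\varinjlim\chow^p(Y)$, the limit being taken over all morphisms $f:Z\to Y$ to smooth quasi-projective varieties \cite[\S3]{Fulton}. Taking products of such $Y$, one sees that every element has the form $f^*\alpha$. These groups are contravariant, they are the usual ones for smooth $Z$, and they satisfy $\chow^1(Z)=\pic(Z)$ and $\bigoplus_p\chow^p(Z)_\rat=K_0(Z)_\rat$.

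A \emph{family} is a pair $(T,\xi)$, with $T$ a smooth quasi-projective variety and $\xi\in\chow^p(T\times X)$. Families are defined over $\cx$ unless stated otherwise. If $D=\sum n_i[t_i]$ has degree zero on each connected component of $T$, put $\xi(D)=\sum n_i\xi_{t_i}$. The classes $\xi(D)$ form the group $\A^p(X_\cx)$. Joining points by curves, one may always take $T$ to be an affine curve. A homomorphism $\phi$ from $\A^p(X_\cx)$ to a complex algebraic group is \emph{regular} if $t\mapsto\phi(\xi_t-\xi_{t_0})$ is a morphism for every family with $T$ connected and every $t_0\in T(\cx)$.

The Deligne complex $\integ(p)_{\mathcal D}=[\integ(p)\to\mathcal O\to\dots\to\Omega^{p-1}]$ is defined on every analytic space and is functorial. The cycle classes on smooth varieties \cite[\S7]{EV} therefore give, by pull-back, a Deligne class $c(\xi)$ and a Betti class for any $\xi\in\chow^p(Z)$, where $Z$ is a complex quasi-projective scheme. Likewise, over any subfield $k\subseteq\cx$, we have an \'etale class and a class $h(\xi)\in H^p(Z,\Omega^p_{Z/k})$, both compatible with field extension and conjugation. The morphism of complexes $d:\integ(p)_{\mathcal D}\to\Omega^p[-p]$ sends $c(\xi)$ to the analytification of $h(\xi)$, because it does so on smooth varieties.

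Put
$$H:=H^{2p-1}(X_\cx,\integ(p))_\fr,\qquad V:=\mathbb H^{2p-1}(X,\Omega^{<p}_{X/K}).$$
By GAGA there is a natural map $\iota:H_\cx\to V_\cx$, and $J^{2p-1}(X_\cx)=V_\cx/\iota H$ is the kernel of the map from degree $2p$ Deligne cohomology to Betti cohomology. The map $AJ$ is the restriction of $c$ to $\A^p(X_\cx)$.

Fix a hyperenvelope $X_\bullet\to X$ whose terms are smooth and projective over $K$ \cite{GS}. It is both a proper hypercover and a cdh-hypercover. By \cite{Deligne}, pull-back gives a map
$$\pi:V_\cx\longrightarrow\mathbb H^{2p-1}(X_{\bullet,\cx},\Omega^{<p})=H_\cx/F^0H_\cx$$
such that $\pi\iota$ is the projection. Since $X$ is proper, $H$ has negative weights, so that $H_\real\cap F^0=0$. Hence $\pi\iota$ is injective on $H_\real$, the subgroup $\iota H$ is discrete, and we have an exact sequence of complex Lie groups
\begin{equation}\label{E:seq}
0\longrightarrow\ker\pi\longrightarrow J^{2p-1}(X_\cx)\xrightarrow{\ \bar\pi\ }\jac(H)\longrightarrow0.
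\end{equation}

\subsection{Two invariants of a family}
Let $(T,\xi)$ be a family over $K$ or over $\cx$, with $T$ affine. The class $h(\xi)$ has a K\"unneth component in $\Omega^1(T)\otimes_KH^p(X,\Omega^{p-1}_{X/K})$. Applying the inclusion of complexes $\Omega^{p-1}[1-p]\to\Omega^{<p}$, we obtain an algebraic $1$-form
$$\omega_\xi\in\Omega^1(T)\otimes_KV.$$
On the other hand, slant product with the Betti class gives a morphism of mixed Hodge structures $\xi_*:H_1(T(\cx),\integ)\to H$, whose completion is slant product with the \'etale class. Both invariants commute with pull-back in $T$. For a complex family and $\sigma\in\aut(\cx/K)$, we have
\begin{equation}\label{E:conj}
\omega_{\xi^\sigma}=\sigma(\omega_\xi),\qquad\widehat{(\xi^\sigma)_*}\circ\sigma=\sigma\circ\widehat{\xi_*}.
\end{equation}

\begin{pro}\label{P:diff}
Let $(T,\xi)$ be a family with $T$ connected and affine, and let $t_0\in T(\cx)$. The map $\nu:t\mapsto AJ(\xi_t-\xi_{t_0})$ is holomorphic, and $d\nu=\omega_\xi$.
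\end{pro}

\begin{proof}
Changing $t_0$ changes $\nu$ by a constant, so it is enough to work on a polydisc $\Delta$ around $t_0$. On $Z=\Delta\times X_\cx^{\mathrm{an}}$, the class $c(\xi)-\mathrm{pr}_X^*c(\xi_{t_0})$ vanishes in Betti cohomology. It therefore comes from some $\eta\in\mathbb H^{2p-1}(Z,\Omega_Z^{<p})$. Let $q:\Omega_Z^{\bullet}\to\Omega^{\bullet}_{Z/\Delta}$ be the projection. By the K\"unneth formula for coherent sheaves,
$$q(\eta)\in\mathbb H^{2p-1}(Z,\Omega^{<p}_{Z/\Delta})=\mathcal O(\Delta)\otimes_\cx V_\cx.$$
Restriction to the fibers shows that $q(\eta)$ is a holomorphic lift of $\nu$.

Let $\partial$ be a coordinate vector field on $\Delta$, and let $i_\partial$ denote contraction. By Cartan's formula, $q\circ i_\partial$ is a homotopy between $\partial\circ q:\Omega_Z^{<p}\to\Omega^{<p}_{Z/\Delta}$ and the composition
$$\Omega_Z^{<p}\xrightarrow{\ d\ }\Omega^p_Z[1-p]\xrightarrow{\ q\circ i_\partial\ }\Omega^{p-1}_{Z/\Delta}[1-p]\longrightarrow\Omega^{<p}_{Z/\Delta}.$$
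The first arrow sends $\eta$ to $h(\xi)-\mathrm{pr}_X^*h(\xi_{t_0})$, and $i_\partial$ kills the second term. Hence $\partial(q(\eta))=\omega_\xi(\partial)$.
\end{proof}

For a smooth affine curve $C$, write $\bar C$ for its smooth compactification and $S=\bar C\smallsetminus C$. For an effective divisor $\fm$ with support $S$, put $\Omega_\fm=H^0(\bar C,\Omega^1(\fm))$. Thus $\Omega_S$ is the space of logarithmic forms. The form $\omega_\xi$ may have poles of high order, but these disappear on $X_\bullet$. We will need this also for absolute differentials. Recall that on a smooth variety $Y$ the class $h(\alpha)$ lifts naturally to $H^p(Y,\Omega^p_{Y/\rat})$, by Bloch's formula and the map $d\log:\mathcal K_p^M\to\Omega^p_{Y/\rat}$.

\begin{lem}\label{L:log}
Let $k$ be $K$ or $\cx$, and let $k_0$ be $k$ or $\rat$. Let $(C,f^*\alpha)$ be a family over $k$, where $C$ is an affine curve and $f:C\times X\to Y$. Then the image of the class of $\alpha$ under
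$$H^p(Y,\Omega^p_{Y/k_0})\longrightarrow H^p(C\times X_\bullet,\Omega^p_{-/k_0})\longrightarrow\Omega^1_{C/k}(C)\otimes_kH^p(X_{\bullet,k},\Omega^{p-1}_{-/k_0})$$
lies in $\Omega_S\otimes_kH^p(X_{\bullet,k},\Omega^{p-1}_{-/k_0})$.
\end{lem}

\begin{proof}
By a good compactification we mean a smooth projective one with normal crossings boundary. A morphism between two good compactifications of the same variety induces isomorphisms on the cohomology of $\Omega^p_{-/k_0}(\log)$. For $k_0=k$ this holds because these groups are the graded pieces of the Hodge filtration \cite{Deligne}. The case $k_0=\rat$ follows, using the finite filtration with graded pieces $\Omega^i_{k/\rat}\otimes_k\Omega^{p-i}_{-/k}(\log)$.

Extend $\alpha$ to a cycle $\bar\alpha$ on a good compactification $\bar Y$. Forget the degeneracies of $X_\bullet$, which does not change its cohomology. Choose inductively good compactifications $\bar Z_j$ of $C\times X_j$ to which the face maps and the maps to $\bar Y$ and to $\bar C\times X_j$ extend. The class of $\bar\alpha$ pulls back to an element of
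\begin{equation}\label{E:logclass}
H^p(\bar Z_\bullet,\Omega^p_{-/k_0}(\log))=H^p(\bar C\times X_\bullet,\Omega^p_{-/k_0}(\log)).
\end{equation}
Now project to the quotient sheaf $\Omega^1_{\bar C/k}(S)\boxtimes\Omega^{p-1}_{X_{\bullet,k}/k_0}$ and apply the K\"unneth formula. We have $H^1(\bar C,\Omega^1(S))=0$, since $S$ meets every component of $\bar C$, and the lemma follows.
\end{proof}

\begin{pro}\label{P:periods}
Let $(C,\xi)$ be a family with $C$ an affine curve. Then $\pi\omega_\xi$ has logarithmic poles, and $\int_\gamma\omega_\xi=\iota(\xi_*\gamma)$ for all $\gamma\in H_1(C,\integ)$.
\end{pro}

\begin{proof}
The first statement is Lemma \ref{L:log} with $k=k_0=\cx$. In this case the element of \eqref{E:logclass} is the image of the Betti class of $\xi$ in $\gr_F^pH^{2p}(C\times X,\cx)$. The K\"unneth component of the Betti class in $H^1(C)\otimes H^{2p-1}(X_\cx)$ lies in $F^p$. Modulo $H^1(C)\otimes F^p$ it therefore lies in $F^1H^1(C)\otimes\gr_F^{p-1}H^{2p-1}(X_\cx)$, where it equals $\pi\omega_\xi$. This gives $\pi\int_\gamma\omega_\xi=\pi\iota(\xi_*\gamma)$. By Proposition \ref{P:diff}, the period $\int_\gamma\omega_\xi$ belongs to $\iota H$, on which $\pi$ is injective.
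\end{proof}

\section{Proof of Theorem \ref{T:A}: Part I, the image is an algebraic group}\label{S:alg}

We use the following facts on generalized Jacobians \cite[Ch.~V]{Serre}. Let $C$ be a smooth affine curve and $\fm$ an effective divisor with support $S$. The generalized Jacobian $J_\fm$ is a connected commutative algebraic group with Lie algebra $\Omega_\fm^\vee$. Its formation commutes with field extension. It is an extension of the semi-abelian variety $J_S$ by a vector group $U_\fm$, whose Lie algebra is the annihilator of $\Omega_S$. Over $\cx$,
$$J_\fm(\cx)=\Omega_\fm^\vee/H_1(C,\integ),\qquad J_S(\cx)=\jac(H_1(C,\integ)).$$
Every point of $J_\fm(\cx)$ is the class $[D]$ of a divisor on $C$ of degree zero on each component, and $[D]$ is computed by integration.

Let $(C,\xi)$ be a family on an affine curve, and choose $\fm$ bounding the poles of $\omega_\xi$. View $\omega_\xi$ as a linear map $\Omega_\fm^\vee\to V_\cx$. By Propositions \ref{P:diff} and \ref{P:periods}, it is the differential of a holomorphic homomorphism
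\begin{equation}\label{E:phi}
\phi_\xi:J_\fm(\cx)\longrightarrow J^{2p-1}(X_\cx),\qquad\phi_\xi([D])=AJ(\xi(D)),
\end{equation}
which induces $\xi_*$ on fundamental groups. Let $P_\xi$ be the kernel of $\phi_\xi$, let $\fg_\xi\subseteq V_\cx$ be the image of $\omega_\xi$, and let $N_\xi\subseteq H$ be the saturation of the image of $\xi_*$.

The kernel of a holomorphic homomorphism need not be algebraic, as the exponential map of $\mathbb G_a$ onto $\mathbb G_m$ shows. We exclude this using the logarithmic poles of $\pi\omega_\xi$ and the next lemma.

\begin{lem}\label{L:additive}
Let $Q$ be a connected complex algebraic group. Every holomorphic homomorphism $f:Q(\cx)\to\cx$ is algebraic.
\end{lem}

\begin{proof}
The form $df$ is invariant, hence algebraic, and its periods vanish. Closed regular $1$-forms modulo differentials of regular functions inject into algebraic de Rham cohomology. By Grothendieck's comparison theorem, $df=dg$ for a regular function $g$, and $f-g$ is constant.
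\end{proof}

\begin{pro}\label{P:alg}
In the situation above:
\begin{enumerate}
\item[(a)] The subgroup $P_\xi$ is Zariski closed in $J_\fm$.
\item[(b)] The map $\phi_\xi$ identifies the algebraic group $J_\xi:=J_\fm/P_\xi$ with the closed Lie subgroup $\fg_\xi/\iota N_\xi$ of $J^{2p-1}(X_\cx)$.
\item[(c)] The unipotent radical of $J_\xi$ is the image of $U_\fm$. Its Lie algebra is $\fg_\xi\cap\ker\pi$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) The kernel $\Lambda$ of $\xi_*$ is a saturated mixed Hodge substructure of $H_1(C,\integ)$. By \cite[10.1.3]{Deligne} it is the first homology of a semi-abelian subvariety of $J_S$. Let $Q\subseteq J_\fm$ be the preimage of this subvariety; it is connected.

By Proposition \ref{P:periods}, $\bar\pi\phi_\xi$ factors through $J_S$. The resulting map is $\jac(\xi_*)$, because the differentials of the two maps agree on $H_1(C,\integ)$, which spans $\lie J_S$. Thus $\bar\pi\phi_\xi$ is the composition
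\begin{equation}\label{E:factor}
J_\fm\longrightarrow J_\fm/Q=\jac(H_1(C,\integ)/\Lambda)\longrightarrow\jac(N_\xi)\longrightarrow\jac(H).
\end{equation}
The middle arrow is an isogeny. The last is injective, since $H/N_\xi$ is torsion-free with negative weights. Hence $Q$ has finite index in $\ker(\bar\pi\phi_\xi)$, and $P_\xi\cap Q$ has finite index in $P_\xi$. By \eqref{E:seq}, $\phi_\xi$ maps $Q$ into the vector space $\ker\pi$. This map is algebraic by Lemma \ref{L:additive}. So $P_\xi\cap Q$ is Zariski closed, and therefore so is $P_\xi$.

(b) We have $\iota(N_{\xi,\real})\subseteq\fg_\xi$ by Proposition \ref{P:periods}. Conversely, suppose that $v\in H_\real$ and $\iota v\in\fg_\xi$. By \eqref{E:factor}, $v\in N_{\xi,\cx}+F^0H_\cx$. The image of $v$ in $(H/N_\xi)_\cx$ is then real and lies in $F^0$, so it vanishes. Thus $(H/N_\xi)_\real\to V_\cx/\fg_\xi$ is injective. It follows that $\fg_\xi\cap\iota H=\iota N_\xi$ and that $\iota H$ has discrete image in $V_\cx/\fg_\xi$, which proves (b).

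(c) The quotient of $J_\xi$ by the image of $U_\fm$ is semi-abelian, so this image is the largest unipotent subgroup of $J_\xi$. It is contained in the image $Q/(P_\xi\cap Q)$ of $Q$. The latter embeds algebraically in $\ker\pi$, so it is unipotent, and the two images agree. Finally, \eqref{E:factor} shows that $\omega_\xi(\lie Q)=\fg_\xi\cap\ker\pi$.
\end{proof}

Call a family $(C,\xi)$ on an affine curve \emph{maximal} if $\dim\fg_\xi$ is as large as possible. For a disjoint union of families we have $\fg_{\xi\sqcup\xi'}=\fg_\xi+\fg_{\xi'}$. So if $\xi$ is maximal, then
\begin{equation}\label{E:max}
\fg_{\xi'}\subseteq\fg_\xi\quad\text{and}\quad N_{\xi'}\subseteq N_\xi\quad\text{for all }\xi',\qquad\text{and}\qquad J_\xi(\cx)=J_a^{2p-1}(X_\cx).
\end{equation}
This makes $J_a^{2p-1}(X_\cx)$ a closed Lie subgroup and a complex algebraic group. The algebraic structure does not depend on the choices. Indeed, if $\xi$ and $\xi'$ are maximal, the maps $J_\xi\to J_{\xi\sqcup\xi'}\leftarrow J_{\xi'}$ are bijective homomorphisms of complex algebraic groups, hence isomorphisms.

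\section{Proof of Theorem \ref{T:A}: Part II, descent}\label{S:desc}

\begin{lem}\label{L:overK}
There is a maximal family defined over $K$.
\end{lem}

\begin{proof}
Let $(C',\xi')$ be maximal, and spread it out over a smooth finitely generated $K$-subalgebra of $\cx$. The total space is a family $(T,\Xi)$ over $K$, with $T$ affine, and $(C',\xi')$ is its pull-back along a morphism $C'\to T_\cx$. Write $\omega_\Xi=\sum\omega_i\otimes v_i$, with $v_i\in V$ and with the $\omega_i\in\Omega^1(T)$ linearly independent over $K$. Then $\fg_{\xi'}$ lies in the span of the $v_i$.

A nonzero $1$-form on $T$ has nonzero pull-back to some smooth affine curve over $K$ mapping to $T$. Taking a finite disjoint union of such curves, we find $C\to T$ on which the $\omega_i$ remain independent. If $\xi$ is the pull-back of $\Xi$ to $C$, then $\fg_\xi$ is the span of the $v_i$. So $\xi$ is maximal.
\end{proof}

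\begin{lem}\label{L:kernel}
For every family $(C,\xi)$ on an affine curve and every $\sigma\in\aut(\cx/K)$, we have $\sigma(P_\xi)=P_{\xi^\sigma}$. Consequently, the kernel of $AJ$ on $\A^p(X_\cx)$ is stable under $\aut(\cx/K)$.
\end{lem}

\begin{proof}
By Proposition \ref{P:alg}(a), both groups are Zariski closed in $(J_\fm)^\sigma=J_{\fm^\sigma}$. A closed subgroup of a commutative complex algebraic group is generated by its identity component and its torsion points, because the identity component is divisible and has finite index. It is thus determined by its Lie algebra and its torsion. Now
\begin{equation}\label{E:P}
\lie P_\xi=\ker(\omega_\xi:\Omega_\fm^\vee\to V_\cx),\qquad P_\xi[m]=\ker\big(\xi_*:H_1(C,\integ/m)\to H/mH\big).
\end{equation}
The identifications $\lie J_\fm=\Omega_\fm^\vee$ and $J_\fm[m]=H_1(C,\integ/m)$ commute with conjugation, since they are induced by the Abel maps on differential forms and on \'etale homology. So \eqref{E:conj} gives the first statement. The second follows from \eqref{E:phi}, since $\sigma(\xi(D))=\xi^\sigma(\sigma D)$.
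\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}, Step 1: The model over $K$]
Let $(C,\xi)$ be a maximal family over $K$, and take $\fm$ defined over $K$. By Lemma \ref{L:kernel}, $P_\xi$ descends to a subgroup of the $K$-group $J_\fm$. The quotient $J$ is a model of $J_a^{2p-1}(X_\cx)$. Its Lie algebra is the image of the $K$-linear map $\omega_\xi$, which is a subspace of $V$.

Any $z\in\A^p(X_\cx)$ can be written as $\xi(D)+z_0$ with $AJ(z_0)=0$. By Lemma \ref{L:kernel}, $AJ(\sigma z_0)=0$ for all $\sigma\in\aut(\cx/K)$. As $J_\fm\to J$ is defined over $K$, we get
$$AJ(\sigma z)=AJ(\xi(\sigma D))=\sigma AJ(\xi(D))=\sigma AJ(z).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}, Step 2: Regularity]
Let $(T,\xi')$ be a family with $T$ connected, and let $t_0\in T(\cx)$. The associated map $\nu:T(\cx)\to J(\cx)$ is holomorphic by Propositions \ref{P:diff} and \ref{P:alg}(b). The algebraic structure on $J_\cx$ does not depend on $K$. We may therefore replace $K$ by a finitely generated subfield of $\cx$ over which $X_\cx$, $T$, $t_0$ and $\xi'$ are all defined.

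By Step 1, $\nu$ is then $\aut(\cx/K)$-equivariant. If $t\in T(\cx)$ is generic over $K$, it follows that $\nu(t)\in J(K(t))$. This point defines a rational map from $T$ to $J$ over $K$, which agrees with $\nu$ at all conjugates of $t$. Since $K$ is countable, these conjugates are all the $K$-generic points, and they are dense in the analytic topology. So $\nu$ is rational. Being also holomorphic on the smooth variety $T$, it is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}, Step 3: Uniqueness and functoriality]
Let $J'$ be an algebraic group over $K$, and let $\theta:J(\cx)\to J'(\cx)$ be a homomorphism of abstract groups such that $\theta\circ AJ$ is regular and equivariant. We claim that $\theta$ is a morphism defined over $K$. A suitable product $T$ of components of $C_\cx$ carries a family whose map $\nu:T\to J_\cx$ is surjective. The graph of $\theta$ is the image of the morphism $(\nu,\theta\nu)$. It is a constructible subgroup, hence closed, so $\theta$ is algebraic. It is equivariant because $AJ$ is surjective and equivariant. This proves the claim.

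The case where $\theta$ is bijective gives uniqueness. For a $K$-morphism $g:X'\to X$, the claim applies to $g^*:J_a^{2p-1}(X_\cx)\to J_a^{2p-1}(X'_\cx)$ and gives functoriality. This completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}, Step 4: The Galois representation]
By Proposition \ref{P:alg}(b), $\xi_*$ factors as
$$H_1(C_{\bar K},\rat_\ell)=V_\ell J_\fm\twoheadrightarrow V_\ell J=N_\xi\otimes\rat_\ell\hookrightarrow H^{2p-1}(X_{\bar K},\rat_\ell(p)).$$
The surjection and the composition are equivariant, hence so is the inclusion. The image contains all the other images by \eqref{E:max}.

For the splitting we ignore Tate twists. Call a rational Hodge substructure \emph{stable} if its tensor product with $\rat_\ell$ is Galois stable. By the weight spectral sequence of $X_\bullet$, the weight $w$ piece of $H^{2p-1}(X_\cx,\rat)$ is $H'/H''$, where $H''\subseteq H'$ are stable substructures of $H^w(X_{j,\cx},\rat)$ and $j=2p-1-w$. The corresponding piece of $N_{\xi,\rat}$ is $N'/H''$, with $N'$ stable. The Lefschetz decomposition for an ample class defined over $K$ gives a polarization of $H^w(X_{j,\cx},\rat)$ that is Galois equivariant over $\rat_\ell$. The orthogonal complement of $N'$ in $H'$ is then stable, and it maps isomorphically to a complement of $N'/H''$. This proves (b).
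\end{proof}

\begin{rem}
By Lemma \ref{L:overK}, maximality can be tested among families over $K$. By \eqref{E:P}, the subgroup $P_\xi$ is defined by coherent and \'etale cohomology alone. So $J$ has a purely algebraic construction and does not depend on the embedding of $K$ in $\cx$.
\end{rem}

\section{Proof of Theorem \ref{T:A}: Part III, the unipotent radical}\label{S:unip}

For a quasi-projective $K$-scheme $Z$, let $HH(Z)$ and $HN(Z)$ be its Hochschild and negative cyclic complexes \emph{relative to $\rat$}. A superscript $\cdh$ denotes their cdh-sheafifications. Connes' operator $B$ factors through natural maps of complexes $HH[1]\xrightarrow{\widetilde B}HN\to HH$. We use three known results.

\begin{enumerate}
\item[(H1)] There is a natural decomposition $HH_j(Z)=\bigoplus_iH^{i-j}(Z,L\Omega^i_{Z/\rat})$. The formula $a_0\otimes\dots\otimes a_i\mapsto\frac1{i!}a_0\,da_1\wedge\dots\wedge da_i$ defines $\mathcal O(Z)$-linear maps $\mu_i:HH_j(Z)\to H^{i-j}(Z,\Omega^i_{Z/K})$, and $\mu_{i+1}B=d\mu_i$. The decomposition can be normalized so that $\mu_i$ is the obvious map on the $i$-th summand \cite[\S\S2.3, 4.5]{Loday}, \cite{Weibel}.
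\item[(H2)] Compatibly with this decomposition, $HH^\cdh_j(Z)=\bigoplus_iH^{i-j}_\cdh(Z,\Omega^i_{-/\rat})$. For smooth $Z$, the cdh and Zariski cohomology groups of $\Omega^i_{-/\rat}$ agree \cite[\S2]{CHW}.
\item[(H3)] The fiber of the Chern character from $K$-theory to $HN$ satisfies cdh descent \cite[Thm.~4.6]{CHSW}. In particular, an element of $HN_0(Z)$ that vanishes in $HN_0^\cdh(Z)$ comes from $K_0(Z)$.
\end{enumerate}

By (H2), the target of the map in \eqref{E:E} is $H^p(X_\bullet,\Omega^{p-1}_{-/\rat})$. Let $U$ be the unipotent radical of $J$, and let
$$\rho:H^p(X,L\Omega^{p-1}_{X/\rat})\longrightarrow H^p(X,\Omega^{p-1}_{X/K})\longrightarrow V$$
be the natural $K$-linear map. We must show that $\lie U=\rho(E)$.

\begin{proof}[Proof of Theorem \ref{T:A}, Step 5: $\lie U\subseteq\rho(E)$]
Let $(C,\xi)$ be a maximal family over $K$, with $\xi=f^*\alpha$ and $f:C\times X\to Y$. Since $Y$ is smooth over $K$, we have $L\Omega^p_{Y/\rat}=\Omega^p_{Y/\rat}$. So the absolute class of $\alpha$ pulls back to $H^p(C\times X,L\Omega^p_{C\times X/\rat})$. The cotangent complex of $C\times X$ over $X$ is the pull-back of the line bundle $\Omega^1_{C/K}$. The transitivity triangle therefore gives a map
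$$L\Omega^p_{C\times X/\rat}\longrightarrow\Omega^1_{C/K}\boxtimes L\Omega^{p-1}_{X/\rat},$$
which is natural in $X$. We obtain an element $\widetilde\omega\in\Omega^1(C)\otimes_KH^p(X,L\Omega^{p-1}_{X/\rat})$ with $\rho(\widetilde\omega)=\omega_\xi$.

Let $\lambda$ be a linear form on $\Omega^1(C)$ that vanishes on $\Omega_S$. By Lemma \ref{L:log} with $k_0=\rat$, the class $\lambda(\widetilde\omega)$ vanishes on $X_\bullet$, so it lies in $E$. By Proposition \ref{P:alg}(c), the elements $\lambda(\omega_\xi)=\rho(\lambda(\widetilde\omega))$ span $\lie U$.
\end{proof}

For the other inclusion we construct families on the affine line. The construction is modeled on the computation of Bass' groups $NK_*$ in \cite{CHWW}.

\begin{proof}[Proof of Theorem \ref{T:A}, Step 6: $\rho(E)\subseteq\lie U$]
Let $x\in E$, with image $\bar x\in H^p(X,\Omega^{p-1}_{X/K})$. By (H1) and (H2), $x$ is an element of $HH_{-1}(X)$ that vanishes in $HH^\cdh_{-1}(X)$. Put $Z=\mathbb A^1\times X$, and let $t$ be the coordinate on $\mathbb A^1$. Pull-back to $Z$, multiplication by $t$, and $\widetilde B$ are all compatible with cdh-sheafification. Hence $\widetilde B(tx)\in HN_0(Z)$ vanishes in $HN_0^\cdh(Z)$. By (H3) it is the Chern character of some $\kappa\in K_0(Z)$. Write $\mathrm{ch}_p$ for the natural transformation
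$$K_0\longrightarrow HN_0\longrightarrow HH_0\xrightarrow{\ \mu_p\ }H^p(-,\Omega^p_{-/K}).$$
Then (H1) gives
\begin{equation}\label{E:ch}
\mathrm{ch}_p(\kappa)=d(t\bar x)=dt\wedge\bar x+t\,d\bar x.
\end{equation}

Every vector bundle on $Z$ is globally generated after a twist by a very ample line bundle. So $\kappa=g^*\kappa'$ for some $g:Z\to Y$, where $Y$ is a disjoint union of products of Grassmannians. The space $H^p(Y,\Omega^p_{Y/K})$ is spanned by cycle classes. By naturality, $\mathrm{ch}_p(\kappa)=\sum c_jh(\xi_j)$ with $c_j\in K$ and $\xi_j\in\chow^p(\mathbb A^1\times X)$. Taking K\"unneth components in \eqref{E:ch}, we find
$$dt\otimes\rho(x)=\sum c_j\,\omega_{\xi_j}.$$
By \eqref{E:max}, each $\omega_{\xi_j}$ takes values in $\lie J$. Hence $\rho(x)\in\lie J$. Moreover $\pi\rho(x)=0$, because $x$ vanishes on $X_\bullet$. Proposition \ref{P:alg}(c) now gives $\rho(x)\in\lie U$. This completes the proof of Theorem \ref{T:A}.
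\end{proof}

\begin{exa}\label{Ex:dual}
Let $Y$ be smooth and projective over a number field $K$, and let $X=Y\times\spec K[\epsilon]/(\epsilon^2)$. We may take $X_\bullet=Y$. The complex $\Omega_X^{<p}$ is the direct sum of $\Omega_Y^{<p}$ and a complex with terms $\epsilon\,\Omega^i_Y\oplus d\epsilon\wedge\Omega_Y^{i-1}$ for $i<p$. The inclusion of $\epsilon\,\Omega_Y^{p-1}[1-p]$ in the latter is a quasi-isomorphism, so $\ker\pi=\epsilon\,H^p(Y,\Omega_Y^{p-1})_\cx$. Since $\Omega^1_{Y/\rat}=\Omega^1_{Y/K}$, each $y\in H^p(Y,\Omega_Y^{p-1})$ gives an element $\epsilon\cdot\mathrm{pr}_Y^*y$ of $E$. Hence $U$ has dimension $h^{p-1,p}(Y)$. For a quintic threefold and $p=2$, this number is $101$.
\end{exa}

\section{Chow groups of arbitrary varieties}\label{S:hom}

\subsection{Descent of $1$-motives}
By a \emph{Galois--Hodge structure} we mean a finitely generated, graded-polarizable mixed Hodge structure $H$ with an action of $\aut(\cx/K)$ on $\widehat H$. Morphisms respect both structures. The groups $\sH(X_\cx)$, for $X$ defined over $K$, are examples.

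We recall three facts from \cite[\S\S10.1, 10.2]{Deligne}. The Hodge realization $\rT$ is an equivalence between complex $1$-motives and torsion-free graded-polarizable mixed Hodge structures of type $\{(0,0),(0,-1),(-1,0),(-1,-1)\}$. Its completion $\widehat\rT$ is the \'etale realization. Cartier duality corresponds to $\operatorname{Hom}(-,\integ(1))$ in both realizations.

A $1$-motive $M$ over $K$ thus defines a Galois--Hodge structure $\rT(M)$. This functor is fully faithful. Indeed, if a morphism $f:M_\cx\to M'_\cx$ is equivariant on $\widehat\rT$, then $f$ and $f^\sigma$ have the same realization, so they are equal.

\begin{lem}\label{L:motive}
Let $M$ be a $1$-motive over $K$, and let $H$ be a torsion-free Galois--Hodge structure. Suppose that there is a morphism $\rT(M)\to H$ with finite cokernel, or an injective morphism $H\to\rT(M)$. Then $H\cong\rT(M')$ for a $1$-motive $M'$ over $K$.
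\end{lem}

\begin{proof}
By duality it suffices to treat the first case. Write $M=[L\to G]$. The given map is the realization of a morphism of complex $1$-motives $f:M_\cx\to M'=[L'\to G']$. Here $G_\cx\to G'$ is surjective and $L\to L'$ has finite cokernel.

For $\sigma\in\aut(\cx/K)$, let $\theta_\sigma:\widehat\rT(M'^\sigma)\to\widehat H$ be the isomorphism such that $\theta_\sigma\circ\sigma$ is the given action of $\sigma$ on $\widehat H=\widehat\rT(M')$. Equivariance means that $\theta_\sigma\circ\widehat\rT(f^\sigma)=\widehat\rT(f)$. Since $\rT(f^\sigma)$ has finite cokernel, $\theta_\sigma$ maps $\rT(M'^\sigma)$ into $H_\rat\cap\widehat H=H$. This map is bijective because its completion is. It respects the mixed Hodge structures, which are both quotients of that of $\rT(M)_\rat$. So it comes from an isomorphism $\theta_\sigma:M'^\sigma\to M'$ with $\theta_\sigma f^\sigma=f$.

It follows that the kernel of $G_\cx\to G'$ is stable under $\aut(\cx/K)$. Thus $G'$ descends to a quotient of $G$, on whose points $\sigma$ acts by $\theta_\sigma\circ\sigma$. The same formula defines an action on $L'$ for which $L\to L'$ and $L'\to G'(\cx)$ are equivariant. This action factors through a finite Galois group, since the action on $L$ does. We obtain a model of $M'$ over $K$ that induces the given action on $\widehat H$.
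\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
Write $\sN=\sN(X_\cx)$. We use that Jannsen's Abel--Jacobi map commutes with proper push-forward and with restriction to open subsets, and that it is Griffiths' map on smooth projective varieties \cite[\S9]{Jannsen}.

\begin{proof}[Step 1: The $1$-motive]
We first find a closed subvariety $W\subseteq X$ over $K$, of dimension at most $r+1$, such that $\sH(W_\cx)\to\sN$ is surjective. As $\sN$ is finitely generated, some complex subvariety $W_0$ has this property. The subgroup $\widehat\sN$ is stable under $\aut(\cx/K)$ by its definition, so every conjugate of $W_0$ has the property too.

Write $W_0$ as the fiber, at a $\bar K$-generic point $b_0\in B(\cx)$, of a family of closed subschemes of $X$ of dimension at most $r+1$ over an integral $\bar K$-variety $B$. By constructibility of direct images with compact support, the image in $\sH(X_\cx)$ of the homology of a fiber is constant on a dense Zariski open subset of $B_\cx$. This subset contains a $\bar K$-point $b$. It also contains an $\aut(\cx/\bar K)$-conjugate of $b_0$, since these conjugates are Zariski dense. We take $W$ to be the union of the Galois conjugates of the fiber at $b$.

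Let $W^\circ\subseteq W$ be a smooth affine open subset of pure dimension $r+1$ whose complement has dimension at most $r$. Localization and Poincar\'e duality give morphisms of Galois--Hodge structures
\begin{equation}\label{E:W}
\sN\twoheadleftarrow\sH(W_\cx)\hookrightarrow\sH(W^\circ_\cx)=H^1(W_\cx^\circ,\integ(1)).
\end{equation}
Let $\bar Y$ be a good compactification of $W^\circ$. By \cite[\S4]{BVS}, the group on the right is the realization of the Picard $1$-motive $[\operatorname{Div}^0_{\bar Y\smallsetminus W^\circ}(\bar Y)\to\pic^0(\bar Y)]$ over $K$. Applying Lemma \ref{L:motive} twice, we get $\sN=\rT(M)$ for a $1$-motive $M=[L\to A]$ over $K$. It is unique by full faithfulness. Only the weights $-1$ and $0$ occur, so $A$ is an abelian variety and $\jac(\sN)=A(\cx)/u(L)$.
\end{proof}

\begin{proof}[Step 2: The map $\psi$]
The definition follows Walker \cite{Walker} and Suzuki \cite{Suzuki}. Rational and algebraic equivalences of $r$-cycles are supported in dimension $r+1$. So $\A_r(X_\cx)=\varinjlim\A_r(W')$, where $W'$ runs over the closed subvarieties of $X_\cx$ of dimension at most $r+1$. We define $\psi$ as the limit of the maps $\A_r(W')\to\jac(\sH(W'))\to\jac(\sN)$.

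In Step 1, choose $\bar Y$ so that it has an open subset $Y\supseteq W^\circ$ mapping properly to $W$. The restriction $\sH(\bar Y_\cx)\to\sH(W_\cx^\circ)$ factors through $\sH(Y_\cx)\to\sH(W_\cx)$, and rationally its image is $\rW_{-1}\sH(W^\circ_\cx)$. By \eqref{E:W} and strictness, $\sH(\bar Y_\cx)_\rat$ maps onto $\rW_{-1}\sN_\rat$. Hence the composition $\pic^0(\bar Y_\cx)=\A_r(\bar Y_\cx)\to\A_r(X_\cx)\to\jac(\sN)$ is surjective, and so is $\psi$.
\end{proof}

\begin{proof}[Step 3: Equivariance]
The group $\A_r(X_\cx)$ is generated by the classes $Z(D)$, where $D$ is a divisor of degree zero on a smooth connected projective complex curve $C$, and $Z\subseteq C\times X_\cx$ is an integral subvariety of dimension $r+1$ dominating $C$. Consider the morphism of mixed Hodge structures
$$Z_*:H_1(C,\integ)=H^1(C,\integ(1))\longrightarrow\sN,\qquad v\longmapsto\mathrm{pr}_{X*}(\mathrm{pr}_C^*v\cap[Z]).$$
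It lands in $\rW_{-1}\sN$, so it comes from a homomorphism $a_Z:\pic^0(C)\to A_\cx$. We claim that
\begin{equation}\label{E:psi}
\psi(Z(D))=a_Z([D])\mod u(L).
\end{equation}
Let $Y'\to Z$ be a quasi-projective resolution, and let $\bar Y'$ be a good compactification to which the map to $C$ extends. Both $Z(D)$ and $Z_*$ are obtained by pulling back to $\bar Y'$, restricting to $Y'$, and pushing forward along the proper map $Y'\to\mathrm{pr}_X(Z)$. Abel--Jacobi maps commute with these three operations, which proves \eqref{E:psi}.

The formula defining $Z_*$ also makes sense in \'etale homology, so $\widehat{(Z^\sigma)_*}\circ\sigma=\sigma\circ\widehat{Z_*}$. Therefore $(a_Z)^\sigma$ and $a_{Z^\sigma}$ agree on Tate modules, and they are equal. By \eqref{E:psi}, $\psi(\sigma(Z(D)))=\sigma\psi(Z(D))$.
\end{proof}

\section{The morphic Abel--Jacobi map}\label{S:morphic}

Let $X$ be a projective variety over $K$, with a fixed projective embedding. Let $\mathcal C_a$ be the Chow variety of effective $r$-cycles of degree $a$ on $X_\cx$. These projective varieties and the addition maps $s:\mathcal C_a\times\mathcal C_b\to\mathcal C_{a+b}$ are defined over $K$.

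The group $L_rH_{2r+1}(X_\cx)$ is the fundamental group of the group completion of the monoid $\coprod_a\mathcal C_a$. It is the limit, under translations, of the first homology groups of the connected components of this monoid. This presentation defines its structure as an inductive limit of mixed Hodge structures \cite{Friedlander,FM}. By the K\"unneth formula we can restate it as $L_rH_{2r+1}(X_\cx)/\text{torsion}=\varinjlim_d\sL_d$, where
$$\sL_d:=\operatorname{coker}\Big(\bigoplus_{a+b\le d}H_1(\mathcal C_a\times\mathcal C_b,\integ)\xrightarrow{\ s_*-\mathrm{pr}_{1*}-\mathrm{pr}_{2*}\ }\bigoplus_{a\le d}H_1(\mathcal C_a,\integ)\Big)_\fr.$$
Walker \cite{Walker} constructs the morphic Abel--Jacobi map
$$\Phi:\A_r(X_\cx)\longrightarrow\varinjlim_d\jac(\sL_d).$$
We use only that it commutes with push-forward and that it lifts the ordinary Abel--Jacobi map.

\begin{proof}[Proof of Corollary \ref{C:C}]
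The first homology of a complex projective variety is supported on an algebraic subset of dimension at most one, for instance on the Zariski closure of the $1$-skeleton of a semi-algebraic triangulation. Theorem \ref{T:B} for zero-cycles therefore shows that $H_1(\mathcal C_a,\integ)_\fr$ is the realization of a $1$-motive over $K$ with no toric part. By Lemma \ref{L:motive}, $\sL_d=\rT(M_d)$ for a $1$-motive $M_d=[L_d\to A_d]$ over $K$. The transition maps are defined over $K$ by full faithfulness.

Let $C$, $Z$ and $D$ be as in Step 3 of the proof of Theorem \ref{T:B}. The family $Z$ defines a morphism $g_Z:C\to\mathcal C_d$ for some $d$, and hence a map $g_{Z*}:H_1(C,\integ)\to\sL_d$. We have
\begin{equation}\label{E:Phi}
\Phi(Z(D))=\jac(g_{Z*})([D]).
\end{equation}
Indeed, both sides commute with push-forward, so we may replace $X_\cx$ by a projective resolution $Y$ of $Z$. The $r$-cycles on $Y$ are divisors, so the cycle map $L_rH_{2r+1}(Y)\to\sH(Y)$ is an isomorphism \cite[\S4]{Friedlander}. It takes $g_{Z*}$ to $Z_*$, and \eqref{E:Phi} becomes \eqref{E:psi} for $Y$.

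The map $g_{Z*}$ comes from a homomorphism $b_Z:\pic^0(C)\to A_{d,\cx}$. Since $g_{Z^\sigma}=(g_Z)^\sigma$, the homomorphisms $b_{Z^\sigma}$ and $(b_Z)^\sigma$ agree on Tate modules, so they are equal. By \eqref{E:Phi}, $\Phi$ is equivariant.
\end{proof}

\section{Homologically trivial cycles}\label{S:limit}

We close by explaining why Theorem \ref{T:B} is stated for $\jac(\sN(X_\cx))$. The map from this group to $\jac(\sH(X_\cx))$ has a finitely generated kernel, which comes from the Hodge classes in $\sH(X_\cx)_\fr/\sN(X_\cx)$. Controlling this kernel is at least as hard as controlling the Abel--Jacobi invariants of all homologically trivial cycles.

\begin{pro}\label{P:limit}
Suppose that the kernel of $AJ:\A_r(X_\cx)\to\jac(\sH(X_\cx))$ is stable under $\aut(\cx/K)$ for every proper variety $X$ over $K$. Let $Y$ be smooth and projective over $K$, and let $z$ be a homologically trivial $r$-cycle on $Y_{\bar K}$. If $AJ(z)=0$, then $AJ(z^\sigma)=0$ for all $\sigma\in\gal(K)$.
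\end{pro}

\begin{proof}
Fix an embedding $Y\subseteq\mathbb P^N$, and write $z=\sum_{i=1}^mn_iZ_i$ with $Z_i$ integral of degree $d_i$. Let $\mathcal E$ be an elliptic curve over $\rat$ with a rational point $e$ of infinite order. Let $e_i\in\mathcal E^m$ have $e$ as its $i$-th coordinate and $0$ elsewhere. Embed $Z=\coprod Z_i$ in $Y_1=Y\times\mathbb P^1$ as $\bigcup Z_i\times\{i\}$, and in $Y_2=\mathcal E^m\times\mathbb P^N$ as $\bigcup\{e_i\}\times Z_i$. Gluing $Y_1$ and $Y_2$ along $Z$ gives a proper variety $X$, defined over a finite extension of $K$. It contains $Y=Y\times\{0\}$.

On $X$, the cycle $z$ is rationally equivalent to $(\sum n_id_i[e_i])\times\mathbb P^r$. This cycle is algebraically trivial, because $\sum n_id_i=0$. Over $\cx$, the Mayer--Vietoris sequence reads
$$0\longrightarrow\sH(Y_1)\oplus\sH(Y_2)\longrightarrow\sH(X)\longrightarrow\Lambda\longrightarrow0,$$
where $\Lambda$ is the group of $r$-cycles on $Z$ that are homologically trivial on both $Y_1$ and $Y_2$. So the kernel of $\jac(\sH(Y_1))\oplus\jac(\sH(Y_2))\to\jac(\sH(X))$ consists of the pairs $(AJ_{Y_1}(w),-AJ_{Y_2}(w))$ with $w\in\Lambda$. For $w=\sum w_iZ_i$, the class $AJ_{Y_2}(w)$ is the point $(w_id_ie)_i$ of the direct factor $\mathcal E^m(\cx)$ of $\jac(\sH(Y_2))$. It vanishes only if $w=0$. As $\sH(Y)$ is a direct summand of $\sH(Y_1)$, the map $\jac(\sH(Y))\to\jac(\sH(X))$ is injective.

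The same argument applies to each conjugate $X^\sigma$. Regard $X$ as a variety over $K$, so that its complexification is the disjoint union of these conjugates. The hypothesis, applied to the algebraically trivial class of $z$ on this variety, gives the result.
\end{proof}

To our knowledge, the conclusion of Proposition \ref{P:limit} is an open problem. It is a case of the question of the field of definition of the zero locus of a normal function; see \cite{Charles}.

\end{document}
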